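# A short proof of the classification of irreducible contact Lie algebras on the real plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Doubrov–Komrakov classification of finite-dimensional irreducible real Lie algebras of contact vector fields on the plane. If the radical meets the contact hyperplane nontrivially, the algebra is a semidirect product with the Heisenberg algebra. Otherwise it is reductive, and the Killing form determines it. No prolongation is computed and no deformation problem is solved.

## 1. The theorem

A *contact Lie algebra* is a real Lie algebra $\mathfrak g$ with a decreasing filtration, $[\mathfrak g_p,\mathfrak g_q]\subset\mathfrak g_{p+q}$, such that

- (a) $\mathfrak g_p=\mathfrak g$ for $p\le-2$;
- (b) $\operatorname{codim}\mathfrak g_{-1}=1$, $\operatorname{codim}\mathfrak g_0=3$, and $[\mathfrak g_{-1},\mathfrak g_{-1}]+\mathfrak g_{-1}=\mathfrak g$;
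- (c) $\mathfrak g_{p+1}=\{a\in\mathfrak g_p:[a,\mathfrak g_{-1}]\subset\mathfrak g_p\}$ for $p\ge0$;
- (d) $\bigcap_p\mathfrak g_p=0$.

It is *irreducible* if the $\mathfrak g_0$-module $\mathfrak g_{-1}/\mathfrak g_0$ is irreducible. Isomorphisms must preserve the filtration. By (c), it suffices that they preserve $\mathfrak g_{-1}$ and $\mathfrak g_0$. The relation with vector fields is recalled in the appendix.

**Polynomial models.** A contact vector field $X$ for $\omega=dy-z\,dx$ is determined by its characteristic function $\omega(X)$. Put $t=2y-xz$. In the coordinates $(x,z,t)$, the commutator of contact fields becomes the bracket

$$
\{f,g\}=f_xg_z-f_zg_x+(2f-Ef)\,g_t-f_t\,(2g-Eg),\qquad E=x\partial_x+z\partial_z+t\partial_t. \tag{1}
$$

Give $x,z,t$ the weights $1,1,2$. The polynomials form a graded Lie algebra, whose $p$-th component consists of the polynomials of weight $p+2$. We filter any graded subalgebra by the sums of its components of index $\ge p$. Put

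$$
\rho=x^2+z^2,\qquad A=x\rho-2zt,\qquad B=z\rho+2xt,\qquad C=\rho^2+4t^2.
$$

**Matrix models.** Let $I$ be the identity matrix, and let

$$
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
P=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
Q=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$

These satisfy

$$
[J,P]=2Q,\qquad [J,Q]=-2P,\qquad [P,Q]=-2J. \tag{2}
$$

Angle brackets denote real spans.

**Theorem** (Doubrov–Komrakov [DK, Theorem 3]). *The following are irreducible contact Lie algebras, and every finite-dimensional irreducible contact Lie algebra is isomorphic to exactly one of them.*

| | Algebra | Dimension |
|---|---|---|
| I.1 | $\langle 1,x,z,x^2,xz,z^2,t,xt,zt,t^2\rangle$ | 10 |
| I.2 | $\langle 1,x,z,x^2,xz,z^2,t\rangle$ | 7 |
| I.3 | $\langle 1,x,z,x^2,xz,z^2\rangle$ | 6 |
| I.4 | $\langle 1,x,z,\rho,t,A,B,C\rangle$ | 8 |
| I.5 | $\langle 1,x,z,\rho,t\rangle$ | 5 |
| I.6 | $\langle 1,x,z,\rho+\alpha t\rangle$, $\alpha\ge0$ | 4 |
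| II.1 | $\langle I,J,P,Q\rangle=\mathfrak{gl}(2,\mathbb R)$, with $\mathfrak g_{-1}=\langle I+J,P,Q\rangle$ | 4 |
| II.2 | $\langle I,J,iP,iQ\rangle\cong\mathfrak u(2)$, with $\mathfrak g_{-1}=\langle I+J,iP,iQ\rangle$ | 4 |

*In II.1 and II.2, $\mathfrak g_0=\langle I+J\rangle$ and $\mathfrak g_1=0$.*

The numbering is that of [DK]. There the term $(x^2+z^2)^2$ of $C$ is misprinted as $(x^2+y^2)^2$.

## 2. Previous work and what is new

Lie [L] solved the complex problem, where only I.1–I.3 occur. The real problem was considered by Engel and was still listed as open by Olver [O]; see [DK] for the history. The only complete earlier proof I know is that of Doubrov and Komrakov. It has four stages:

1. Embed the associated graded algebra in Tanaka's universal prolongation of the Heisenberg algebra, and identify that prolongation with the polynomial algebra (1).
2. For each possible linear isotropy algebra, compute the first prolongation and its submodules.
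3. Decide which submodules generate finite-dimensional algebras, and compare those algebras with the full prolongations.
4. Find all filtered algebras having each of the resulting graded algebras.

Related later work does not cover this theorem. Doubrov [D] classifies transitive actions in dimension three, but only the non-solvable ones. Azad, Biswas and their coauthors [ABFM, ABS] use Levi decompositions and representation theory to shorten Lie's classifications of ordinary vector fields.

**What is new** is the proof, which removes all four stages. It works directly with the filtered algebra and divides into cases according to the position of the radical. The two largest algebras are identified by a uniqueness argument that needs no structure constants. Polynomial calculations are needed only to check the listed examples.

Apart from linear algebra, we use three textbook facts about finite-dimensional Lie algebras in characteristic zero [J, Chapter III]:

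- The radical has a semisimple complementary subalgebra (Levi).
- The Killing form of a semisimple algebra is nondegenerate (Cartan).
- Every derivation of a semisimple algebra is inner.

We do not use root systems, the representation theory of $\mathfrak{sl}_2$, or any classification of simple Lie algebras or homogeneous spaces.

Several individual devices are classical. Playing solvable ideals against an irreducible isotropy action is standard in the theory of filtered and primitive Lie algebras; compare [KN]. Representing a contact form by an element of the Lie algebra goes back to Boothby and Wang [BW]. Our Cases 2 and 3 correspond to Alekseevsky's non-conical and conical types [A, AG]. The square-zero argument in Case 2 is the usual one for Kostrikin's "sandwich" elements. The duality in Case 3 is a familiar property of graded semisimple algebras. The elementary lemma below, and the splitting of a filtration by eigenspaces, also appear in [DK]. Each of these arguments is given in full where it is used.

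## 3. The examples

Let $\mathfrak n=\mathbb R^2\oplus\Lambda^2\mathbb R^2$ be the Heisenberg algebra, with $[u,v]=u\wedge v$ for $u,v\in\mathbb R^2$. For a subalgebra $\mathfrak l\subset\mathfrak{gl}(2,\mathbb R)$, grade $\mathfrak l\ltimes\mathfrak n$ by placing $\mathfrak l$, $\mathbb R^2$, $\Lambda^2\mathbb R^2$ in degrees $0,-1,-2$.

**Lemma.** *An irreducible subalgebra $\mathfrak l\subset\mathfrak{gl}(2,\mathbb R)$ is conjugate to one of*

$$
\mathfrak{gl}(2,\mathbb R),\qquad \mathfrak{sl}(2,\mathbb R),\qquad \langle I,J\rangle,\qquad \langle 2J-\alpha I\rangle\quad(\alpha\ge0).
$$

*Proof.* The traceless parts of the elements of $\mathfrak l$ form an irreducible subalgebra $\mathfrak l'\subset\mathfrak{sl}(2,\mathbb R)$. If $\dim\mathfrak l'=3$, then $\mathfrak l\supset[\mathfrak l,\mathfrak l]=\mathfrak{sl}(2,\mathbb R)$.

If $\dim\mathfrak l'=2$, then $\mathfrak l'$ has a basis with $[a,b]=b$, because commuting traceless $2\times2$ matrices are proportional. Here $b$ is singular, since otherwise $I=a-bab^{-1}$ would be traceless. So $\ker b$ is an invariant line, a contradiction.

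If $\dim\mathfrak l'=1$, its generator has no real eigenvector, so $\mathfrak l'$ is conjugate to $\langle J\rangle$. This gives the last two possibilities. Conjugation by $Q$ changes the sign of $\alpha$. ∎

**The polynomial models are subalgebras.** By (1),

$$
\operatorname{ad}x=\partial_z+x\partial_t,\qquad \operatorname{ad}z=-\partial_x+z\partial_t,\qquad \operatorname{ad}1=2\partial_t,\qquad \{x,z\}=1.
$$

Thus $\langle1,x,z\rangle\cong\mathfrak n$, and only constants commute with both $x$ and $z$. In particular, the component $\langle x^2,xz,z^2,t\rangle$ acts faithfully on $\langle x,z\rangle$, and is therefore $\mathfrak{gl}(2,\mathbb R)$. The elements $\rho$ and $t$ act as $2J$ and $-I$. Hence I.2, I.3, I.5 and I.6 are the algebras $\mathfrak l\ltimes\mathfrak n$ for the four entries of the Lemma.

The space I.1 consists of all polynomials of ordinary degree $\le2$ in $x,z,t$. It is closed under (1), because $2-E$ and the partial derivatives map it to polynomials of degree $\le1$.

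For the space $L$ in I.4 we have:

| $f$ | $\rho$ | $t$ | $A$ | $B$ | $C$ |
|---|---|---|---|---|---|
| $\{x,f\}$ | $2z$ | $x$ | $-2t$ | $3\rho$ | $4B$ |
| $\{z,f\}$ | $-2x$ | $z$ | $-3\rho$ | $-2t$ | $-4A$ |
| $\{f,C\}$ | $0$ | $2C$ | $4\rho B-4\rho B=0$ | $-4\rho A+4\rho A=0$ | $0$ |

Also $\{1,C\}=16t$. So the subalgebra $\{f:\{f,L\}\subset L\}$ contains $x,z,C$. By the first two rows it contains all of $L$. Thus $L$ is closed.

**The axioms hold.** For I.1–I.6, condition (c) holds because only constants commute with $x$ and $z$. The other conditions are immediate. These algebras are irreducible because each contains some $\rho+\alpha t$, which acts on $\langle x,z\rangle$ with eigenvalues $-\alpha\pm2i$. For II.1 and II.2, the axioms and irreducibility follow from (2).

**The examples are pairwise non-isomorphic.** Only those of dimension four need comparing. The algebras I.6 are solvable, whereas II.1 and II.2 have the non-isomorphic simple derived algebras $\mathfrak{sl}(2,\mathbb R)$ and $\mathfrak{su}(2)$. In I.6 we have $\alpha=2|\operatorname{Re}\lambda/\operatorname{Im}\lambda|$, where $\lambda$ is an eigenvalue on $\mathfrak g_{-1}/\mathfrak g_0$ of any nonzero element of $\mathfrak g_0$. So $\alpha$ is an invariant.

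## 4. Proof that the list is complete

Let $\mathfrak g$ be a finite-dimensional irreducible contact Lie algebra, with radical $\mathfrak r$. Write

$$
\mathfrak k=\mathfrak g_0,\qquad H=\mathfrak g_{-1},\qquad V=H/\mathfrak k.
$$

Let $\mathfrak l\cong\mathfrak g_0/\mathfrak g_1$ be the image of $\mathfrak k$ in $\mathfrak{gl}(V)$. Identify $V$ with $\mathbb R^2$ so that $\mathfrak l$ is one of the algebras in the Lemma. We use three immediate consequences of the axioms.

**(F1)** *A subspace $\mathfrak b\subset\mathfrak k$ with $[\mathfrak b,H]\subset\mathfrak b$ is zero.* By (c) and induction, it lies in every $\mathfrak g_p$.

**(F2)** *The bracket induces an isomorphism of $\mathfrak k$-modules $\Lambda^2V\to\mathfrak g/H$.* This follows from (b). In particular, an element of $\mathfrak k$ acts on $\mathfrak g/H$ by its trace on $V$.

**(F3)** *If $H=\mathfrak k\oplus W$ with $[\mathfrak k,W]\subset W$, then $\mathfrak k$ acts faithfully on $W$.* Apply (F1) to the kernel of the action.

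### Case 1: $\mathfrak r\cap H\ne0$

Let $\mathfrak m$ be the last term of the derived series of $\mathfrak r$ for which $W=\mathfrak m\cap H$ is nonzero. Then $\mathfrak m$ is an ideal of $\mathfrak g$, the space $W$ is a $\mathfrak k$-module, and

$$
[\mathfrak m,\mathfrak m]\cap H=0.
$$

If $W\subset\mathfrak k$, then $[W,H]\subset\mathfrak m\cap H=W$, contrary to (F1). So $H=\mathfrak k+W$ by irreducibility. The intersection $\mathfrak b=\mathfrak k\cap W$ satisfies

$$
[\mathfrak b,\mathfrak k]\subset\mathfrak b,\qquad [\mathfrak b,W]\subset[\mathfrak m,\mathfrak m]\cap H=0.
$$

By (F1), $\mathfrak b=0$. Hence $H=\mathfrak k\oplus W$ and $W\cong V$. By (F3), $\mathfrak k\cong\mathfrak l$.

By (F2), $\mathfrak a=[W,W]$ is a line complementary to $H$. It is an ideal, since it lies in the ideal $[\mathfrak m,\mathfrak m]$, whose dimension is at most one. The elements of $W$ that commute with $\mathfrak a$ form a submodule, which is nonzero because $\dim W=2$ and $\dim\mathfrak a=1$. Thus $[W,\mathfrak a]=0$, and

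$$
\mathfrak g=\mathfrak k\oplus W\oplus\mathfrak a\cong\mathfrak l\ltimes\mathfrak n.
$$

So $\mathfrak g$ is **I.2, I.3, I.5 or I.6**.

In the remaining cases $\mathfrak r\cap H=0$, so $\dim\mathfrak r\le1$. Take a Levi decomposition $\mathfrak g=\mathfrak r\oplus\mathfrak s$. The algebra $\mathfrak s=[\mathfrak s,\mathfrak s]$ acts trivially on any one-dimensional module, so $\mathfrak r$ is central.

### Case 2: $\mathfrak r\cap H=0$ and $\mathfrak l\subset\mathfrak{sl}(V)$

Extend the Killing form of $\mathfrak s$ to a nondegenerate invariant symmetric form $(\,,)$ on $\mathfrak g=\mathfrak r\oplus\mathfrak s$. Write $H=e^\perp$. The centralizer $\mathfrak z$ of $e$ is the kernel of the nonzero alternating form

$$
(a,b)\longmapsto([e,a],b)=(e,[a,b]).
$$

That is, $\mathfrak z=\{a:[a,\mathfrak g]\subset H\}$. Since $\mathfrak l$ is traceless, (F2) gives $\mathfrak z\cap H=\mathfrak k$. The codimension of $\mathfrak z$ is therefore even, positive and at most three, so it equals two.

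Hence $W=[e,\mathfrak g]=\mathfrak z^\perp$ is a plane. It lies in $H$ because $e\in\mathfrak z$. The map $\operatorname{ad}e$ induces an isomorphism of $\mathfrak k$-modules $V\to W$. By irreducibility, either $W\subset\mathfrak z$ or $W\cap\mathfrak z=0$.

Suppose $W\subset\mathfrak z$. Then $T=\operatorname{ad}e$ has square zero. For every $a\in\mathfrak g$, with $S=\operatorname{ad}a$, we get

$$
0=\operatorname{ad}(T^2a)=[T,[T,S]]=-2TST.
$$

So $(TS)^2=0$, and $\operatorname{tr}(TS)=0$. By nondegeneracy of the Killing form, the $\mathfrak s$-component of $e$ vanishes. Then $W=0$, a contradiction.

Thus $W\cap\mathfrak z=0$. It follows that $H=\mathfrak k\oplus W$ and that the form is nondegenerate on $W$. By (F3), $\mathfrak k$ embeds in the one-dimensional algebra $\mathfrak{so}(W)$. So $\mathfrak k$ is a line, whose generator acts on $W$ with trace zero and no real eigenvector. Choose a generator $k$ and a basis $u,v$ of $W$ with

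$$
[k,u]=2v,\qquad [k,v]=-2u.
$$

By (F2), the elements $k,u,v$ and $w=[u,v]$ form a basis of $\mathfrak g$. The element $w$ commutes with $k$, so $\operatorname{ad}w$ preserves $[k,\mathfrak g]=W$. Therefore $\mathfrak s=[\mathfrak g,\mathfrak g]=\langle u,v,w\rangle$.

Write $k=c+j$ with $c\in\mathfrak r$ and $j\in\mathfrak s$. Both terms are nonzero. Since $j$ commutes with $k$, it is a multiple of $w$. Rescaling $u$ and $v$ by a common factor, we obtain $[u,v]=-2j$ or $[u,v]=2j$. By (2), sending $(c,j,u,v)$ to $(I,J,P,Q)$ or to $(I,J,iP,iQ)$, respectively, is an isomorphism onto **II.1 or II.2**.

### Case 3: $\mathfrak r\cap H=0$ and $\mathfrak l\not\subset\mathfrak{sl}(V)$

The central ideal $\mathfrak r$ embeds in the line $\mathfrak g/H$, on which $\mathfrak k$ acts nontrivially by (F2). So $\mathfrak r=0$, and $\mathfrak g$ is semisimple.

*The filtration comes from a grading.* By the Lemma, some $h\in\mathfrak k$ acts on $V$ with both eigenvalues of real part $-1$. It then acts on $\mathfrak g/H$ as $-2$. For $p\ge0$, condition (c) gives an embedding of $\mathfrak k$-modules

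$$
\mathfrak g_p/\mathfrak g_{p+1}\hookrightarrow\operatorname{Hom}(V,\mathfrak g_{p-1}/\mathfrak g_p).
$$

By induction, all eigenvalues of $h$ on $\mathfrak g_p/\mathfrak g_{p+1}$ have real part $p$.

Let $\mathfrak g^p\subset\mathfrak g$ be the subspace whose complexification is the sum of the generalized eigenspaces of $\operatorname{ad}h$ for eigenvalues of real part $p$. These subspaces grade the Lie algebra $\mathfrak g$, and $\mathfrak g_p=\mathfrak g^p\oplus\mathfrak g_{p+1}$. In particular,

$$
\mathfrak g^{\le0}=\mathfrak g^{-2}\oplus\mathfrak g^{-1}\oplus\mathfrak g^0\cong\mathfrak l\ltimes\mathfrak n.
$$

The derivation that multiplies $\mathfrak g^p$ by $p$ is inner, say $\operatorname{ad}d$. Since $[d,d]=0$, we have $d\in\mathfrak g^0$. Thus $-I\in\mathfrak l$, and $\mathfrak l$ is $\langle I,J\rangle$ or $\mathfrak{gl}(2,\mathbb R)$.

*The algebra $\mathfrak l$ determines $\mathfrak g$.* The Killing form $K$ satisfies $K(\mathfrak g^p,\mathfrak g^q)=0$ for $p+q\ne0$, by invariance under $d$. It therefore identifies $\mathfrak g^p$ with $(\mathfrak g^{-p})^*$. So $\mathfrak g^p=0$ for $p>2$, and

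$$
\mathfrak g=\mathfrak n\oplus\mathfrak l\oplus\mathfrak n^* \tag{3}
$$

as graded $\mathfrak l$-modules. Call an object *known* if, under the identification (3), it depends only on $\mathfrak l\subset\mathfrak{gl}(2,\mathbb R)$. We show that the whole bracket is known.

1. The operators $\operatorname{ad}a$ for $a\in\mathfrak l$ are known. Taking traces of their products gives $K$ on $\mathfrak l$. The rest of $K$ is the natural pairing of $\mathfrak n$ with $\mathfrak n^*$. So $K$ is known.

2. For $u\in\mathfrak g^{-1}$, the operator $\operatorname{ad}u$ is known on $\mathfrak g^{\le0}$. On $\xi\in\mathfrak g^p$, $p=1,2$, it is determined by
$$
K([u,\xi],b)=-K(\xi,[u,b]),\qquad b\in\mathfrak g^{1-p}\subset\mathfrak g^{\le0}.
$$
Taking commutators of these operators gives $\operatorname{ad}w$ for $w\in\mathfrak g^{-2}$.

3. Only the brackets $[\xi,\eta]\in\mathfrak g^2$ with $\xi,\eta\in\mathfrak g^1$ remain. They are determined by
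$$
K(w,[\xi,\eta])=K([w,\xi],\eta),\qquad w\in\mathfrak g^{-2}.
$$

Hence, up to isomorphism, Case 3 contains at most one contact Lie algebra for each of the two choices of $\mathfrak l$. By (3), their dimensions are $8$ and $10$.

Cases 1 and 2 produce only algebras of dimension at most seven. So the examples I.4 and I.1, of dimensions $8$ and $10$, belong to Case 3. Therefore $\mathfrak g$ is **I.4 or I.1**. This proves the Theorem. ∎

## 5. Two consequences

**The graded classification** [DK, Theorem 2]. A graded algebra is isomorphic to the associated graded algebra of its own filtration. For both II.1 and II.2, the associated graded algebra is I.6 with $\alpha=0$. So the finite-dimensional irreducible graded contact Lie algebras are exactly I.1–I.6.

**Lie's complex classification.** Over $\mathbb C$, the proof of the Lemma leaves only $\mathfrak{sl}(2,\mathbb C)$ and $\mathfrak{gl}(2,\mathbb C)$. Case 1 gives I.2 and I.3. Case 2 is impossible, because it forces $\dim\mathfrak k\le1$. Case 3 gives I.1.

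## Appendix: the passage to vector fields

This passage is classical and is not used above; compare [DK, §§2–3]. An algebra of contact fields is *reducible* if a local contact transformation turns it into an algebra of prolonged vector fields of the plane. The prolonged fields are exactly the contact fields that preserve the line field $\langle\partial_z\rangle$.

Every line field in the contact distribution is locally equivalent to $\langle\partial_z\rangle$. Indeed, let $\tilde x,\tilde y$ be independent first integrals of it. After possibly exchanging them, $\omega$ is proportional to $d\tilde y-\tilde z\,d\tilde x$ for some function $\tilde z$, and the contact condition makes $(\tilde x,\tilde y,\tilde z)$ a coordinate system. So an algebra is reducible exactly when it locally preserves a line field in the contact distribution.

An irreducible algebra is transitive on a dense open set. Otherwise its orbits have constant dimension $r<3$ on some open set.

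- If $r=2$, the tangent planes of the orbits cut the contact planes in an invariant line field on a smaller open set.
- If $r=1$, the algebra is spanned by one nonvanishing field $X$ on a smaller open set. For if $\varphi X$ is also contact, then $d\varphi$ vanishes on the contact planes wherever $\omega(X)\ne0$, so $\varphi$ is locally constant there. Transporting a line field from a transversal along the flow of $X$ gives an invariant one.
- If $r=0$, every line field is invariant.

Near a point of transitivity, let $\mathfrak g_0$ consist of the germs in the algebra that vanish at the point, and $\mathfrak g_{-1}$ of those tangent there to the contact plane. Rule (c) defines the rest of the usual filtration. By the standard local theory of homogeneous spaces, germs of transitive algebras correspond to pairs $(\mathfrak g,\mathfrak g_0)$ in which $\mathfrak g_0$ contains no nonzero ideal of $\mathfrak g$. Invariant distributions correspond to submodules of $\mathfrak g/\mathfrak g_0$. The Theorem is therefore the local classification, at generic points, of the finite-dimensional irreducible Lie algebras of contact vector fields.
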